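# A short proof of the 1.5 post-Newtonian approximation of the Vlasov–Maxwell system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer proved that a Vlasov–Poisson system with Darwin and radiation-reaction corrections approximates the two-species relativistic Vlasov–Maxwell system with pointwise error $O(c^{-4})$. He treated both the Cauchy problem with adapted data and retarded solutions. We give one short proof of both theorems. The main observation is that, up to a small constant vector, the adapted initial field is exactly the retarded field of sources whose past is polynomial in time. For retarded solutions, we also replace Bauer's uniform bounds on four derivatives of the density by a local bound on the field.

## 1. Introduction

**Known results.** Schaeffer [11] proved that solutions of the Vlasov–Maxwell system converge to solutions of the Vlasov–Poisson system at rate $c^{-1}$. Bauer and Kunze [3] justified the Darwin correction, with error $O(c^{-3})$. Kunze and Rendall [8] introduced a Vlasov model with radiation damping. Bauer [1] justified the dissipative correction of order $c^{-3}$, with error $O(c^{-4})$. His Theorem 3.2 treats the Cauchy problem, and his Theorem 3.4 treats the retarded system of Calogero [5]. I know of no other proof of these theorems. The higher-order Darwin approximations of Han-Kwan, Nguyen and Rousset [7] concern a different setting, near homogeneous equilibria.

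The proof in [1] splits both the exact and the approximate fields into interior, exterior and boundary integrals relative to a light cone. It expands their kernels to third order and matches them term by term. It also needs the preliminary estimate $E-E_0=O(c^{-2})$. The retarded theorem requires a second expansion and its own Newtonian-limit lemma.

**What is new.**

1. We continue the approximate sources into the past by Taylor polynomials. At the initial time, the expansion of their retarded field then terminates, at every point of space (Lemma 1). This replaces the matching of representation formulas.
2. We represent only the difference between the exact and approximate fields (Lemma 2). No kernel is expanded, $E$ and $B$ are treated together, and no lower-order approximation theorem is needed.
3. The same two lemmas prove the retarded theorem, without uniform bounds on any derivative of the exact solution.

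No lemma of [1] is used. The appendix proves the routine existence statements for the approximation.

**Borrowed ideas.** Taylor expansion of retarded fields is the textbook derivation of the Darwin and radiation terms [10, §§65, 75]. Initial fields generated by a fictitious past, namely uniform motion of particles, appear in Kunze and Spohn [9]. Identity (14) is due to Glassey and Strauss [6], and using it without explicit kernels is in the spirit of [4]. The estimate along characteristics is as in [1, 11].

## 2. Setting and results

### The exact system

Put $\varepsilon=1/c\in(0,1]$ and
$$v=\frac{p}{\sqrt{1+\varepsilon^2|p|^2}},\qquad \mathcal S=\partial_t+v\cdot\nabla_x,\qquad \Omega_L=\{(x,p)\in\mathbb R^3\times\mathbb R^3:\ |x|,|p|\le L\}.$$
For a pair $g=(g^+,g^-)$, write $\langle g\rangle=\int(g^+-g^-)\,dp$. For a field $F=(E,B)$, write $K_F=E+\varepsilon v\times B$. Then $|K_F|\le|E|+|B|$ and $\nabla_p\cdot K_F=0$. Primes denote time derivatives.

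The Vlasov–Maxwell system is
$$\mathcal Sf^\pm\pm K_F\cdot\nabla_pf^\pm=0,\qquad \rho=\langle f\rangle,\qquad j=\langle vf\rangle,\tag{1}$$
$$\varepsilon E'=\nabla\times B-4\pi\varepsilon j,\qquad \varepsilon B'=-\nabla\times E,\qquad \nabla\cdot E=4\pi\rho,\qquad \nabla\cdot B=0.\tag{2}$$
Equations (2) imply
$$(\varepsilon^2\partial_t^2-\Delta)F=4\pi\,(-\nabla\rho-\varepsilon^2j',\ \varepsilon\nabla\times j).$$

In integrals over $z\in\mathbb R^3$ we write $r=|z|$ and $\omega=z/r$. A function in square brackets is evaluated at $(t-\varepsilon r,x+z)$, and one without brackets at $(t,x+z)$. Define
$$\mathcal F_\ell(\rho,j)(t,x)=\int_{r\le\ell}\big(-[\nabla\rho]-\varepsilon^2[j'],\ \varepsilon[\nabla\times j]\big)\,\frac{dz}{r}.$$
Thus $\mathcal F_\infty(\rho,j)$ is the usual retarded field, with potentials $\int[\rho]\,dz/r$ and $\varepsilon\int[j]\,dz/r$. If $\rho'+\nabla\cdot j=0$, these potentials satisfy the Lorenz gauge condition, so the retarded field solves (2) in the sense of distributions.

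### The approximation

Let $\mathcal Cg=-\int r^{-2}\omega\,g\,dz$ denote the Coulomb field of $g$. For pairs $f_0,f_2$, set $\rho_0^\pm=\int f_0^\pm dp$, $j_0^\pm=\int pf_0^\pm dp$, and
$$\rho_0=\langle f_0\rangle,\qquad j_0=\langle pf_0\rangle,\qquad \rho_2=\langle f_2\rangle,\qquad j_2=\langle pf_2-\tfrac12|p|^2pf_0\rangle.$$
Define
$$E_0=\mathcal C\rho_0,\qquad E_2=\mathcal C\rho_2+\int\big(\tfrac12\omega\rho_0''-r^{-1}j_0'\big)\,dz,$$
$$B_1=\int r^{-2}\omega\times j_0\,dz,\qquad B_3=\int\omega\times\big(r^{-2}j_2-\tfrac12j_0''\big)\,dz,$$
$$D(t)=2\int\big((j_0^-\cdot\nabla)\,\mathcal C\rho_0^+-(j_0^+\cdot\nabla)\,\mathcal C\rho_0^-\big)\,dx.$$
The equations for $f_0$ and $f_2$ are
$$\partial_tf_0^\pm+p\cdot\nabla_xf_0^\pm\pm\big(E_0+\tfrac23\varepsilon^3D\big)\cdot\nabla_pf_0^\pm=0,\tag{3}$$
$$\partial_tf_2^\pm+p\cdot\nabla_xf_2^\pm\pm E_0\cdot\nabla_pf_2^\pm=\tfrac12|p|^2p\cdot\nabla_xf_0^\pm\mp(E_2+p\times B_1)\cdot\nabla_pf_0^\pm.\tag{4}$$
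Integration in $p$ shows that $(\rho_0^\pm,j_0^\pm)$ and $(\rho_2,j_2)$ satisfy the continuity equation. The approximation is
$$f_*=f_0+\varepsilon^2f_2,\qquad F_*=\big(E_0+\varepsilon^2E_2+\tfrac23\varepsilon^3D,\ \ \varepsilon B_1+\varepsilon^3B_3\big).$$
We also put $\rho_*=\rho_0+\varepsilon^2\rho_2$ and $j_*=j_0+\varepsilon^2j_2$.

In [1], $f_*$, $F_*$ and $D$ are called $f_R$, $(E^R,B^R)$ and $D^{[3]}$. Our formula for $B_3$ agrees with the one there after an integration by parts. The singular integral $H^\pm$ in [1] is to be read as $\nabla\mathcal C\rho_0^\pm$, including its local term $\frac{4\pi}3\rho_0^\pm\,\mathrm{id}$. Bauer writes this term explicitly in [2].

### Results

**Theorem.** *Let $I=[a,T]$ with $a\le0<T$, and let $L,A\ge1$. Assume:*

- **(H1)** *$f_0,f_2$ are smooth solutions of (3), (4) on $I$, supported in $\Omega_L$. They satisfy $\|f_0\|_{C^4}+\|f_2\|_{C^2}\le A$, with norms taken in $(t,x,p)$.*
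- **(H2)** *$(f,F)$ is a $C^1$ solution of (1), (2) on $I$, with $f$ supported in $\Omega_L$. Moreover, $|F|\le A$ for $|x|\le L$, and $|f(0)-f_*(0)|\le A\varepsilon^4$.*

*Assume also one of the following:*

- **(C)** *$a=0$, and $F(0)-F_*(0)$ is supported in $|x|\le L$ and has $C^1$ norm at most $A\varepsilon^4$.*
- **(R)** *$a<0$, and $(f,F)$ is a $C^1$ solution on all of $(-\infty,T]$, with $f=0$ for $|p|\ge L$ and $F=\mathcal F_\infty(\rho,j)$.*

*Then, with a constant $C$ depending only on $a,T,L,A$,*
$$\sup_{x,p}|f-f_*|(t,x,p)+\sup_{|x|\le L}|F-F_*|(t,x)\le C\varepsilon^4\qquad(0\le t\le T).$$

We record one fact about case (R). Suppose that all particle speeds are at most $c/2$, and let $t\in I$ and $|x|\le L$. Then $[f]\ne0$ forces $|x+z|\le L+r/2$, and hence $r\le4L$. Therefore
$$F(t,x)=\mathcal F_{4L}(\rho,j)(t,x).\tag{5}$$

Bauer's theorems concern the following data. The functions $f_0(0)$, $f_2(0)$ and $f_{\rm free}$ are smooth and supported in $\Omega_{r_0}$. The first two have $C^4$ norm at most $S_0$, while $|f_{\rm free}|\le S_0$. The exact density starts from
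$$f(0)=f_*(0)+\varepsilon^4f_{\rm free}.$$
As in [1], $\tilde T$ denotes a uniform existence time for (3). That is, on each $[0,T]$ with $T<\tilde T$, the solution $f_0$ is smooth, with support and $C^4$ norm bounded uniformly in $c$.

**Corollary** ([1, Theorems 3.2 and 3.4]). *Consider either of the following situations.*

*(a) $F(0)=F_*(0)+\varepsilon^4F_{\rm free}$, where $F_{\rm free}\in C_0^\infty$ has support and $C^1$ norm bounded uniformly in $c$. Let $\hat T$ be a uniform existence time for this Cauchy problem: on each $[0,T]$ with $T<\hat T$, the $C^1$ solution exists, with $F$ and the support of $f$ bounded uniformly in $c$. Let $T<\min(\tilde T,\hat T)$ and $c\ge1$.*

*(b) $f\in C^4$ solves (1) for all times, with $F=\mathcal F_\infty(\rho,j)$, and vanishes for $|p|\ge P_1$. Its derivatives $\partial_tf$ and $\nabla_xf$ are locally bounded uniformly in $c$. Let $T<\tilde T$ and $c\ge\max(1,2P_1)$.*

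*Then, for $0\le t\le T$ and every $R>0$,*
$$|f-f_*|\le M(T)\,c^{-4}\quad\text{on }\mathbb R^6,\qquad |F-F_*|\le M(T,R)\,c^{-4}\quad\text{for }|x|\le R.$$
*Apart from $T$ and $R$, the constants depend only on $r_0,S_0$ and the stated uniform bounds.*

In (b), Bauer also assumes uniform bounds on three further time derivatives of $\partial_tf$ and $\nabla_xf$.

*Proof of the Corollary.* Take $a=0$ in case (a). In case (b), take $a=-\delta$, with $\delta$ from the Proposition in the appendix. That Proposition gives (H1) for large $L\ge R$ and $A$.

In case (a), conditions (H2) and (C) hold by assumption. In case (b), also take $L\ge\max\{P_1,\,r_0+P_1(T+\delta)\}$. Then $f$ is supported in $\Omega_L$ on $I$, and (5) bounds $F$ in terms of the local bounds on $\partial_tf$ and $\nabla_xf$. So (H2) and (R) hold.

Now apply the Theorem. For the density estimate, use $R=1$. ∎

**Remark.** In [1], the conditions on the free data are imposed "uniformly in $c$". We read this as including the support of $F_{\rm free}$, since the statement otherwise fails even in vacuum. To see this, take $\psi\in C_0^\infty(\mathbb R)$ with $\psi(s)=s^3$ near $0$, and put
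$$u=c\,\frac{\psi(c(t-T)+|x|)-\psi(c(t-T)-|x|)}{|x|}.$$
For large $c$, the vacuum field with vector potential $\varepsilon^4\nabla\times(ue_3)$ has compactly supported data of $C^1$ norm $O(\varepsilon^4)$. Yet $|B(T,0)|=8\varepsilon^3$.

### Conventions for the proof

From now on, $C$ and the constants in $O(\cdot)$ depend only on $a,T,L,A$. Put
$$q=f-f_*,\qquad Q(t)=\sup_{x,p}|q(t,x,p)|,\qquad N(t)=\sup_{|x|\le L}|F-F_*|(t,x).$$
By (H1), $D$ and $D'$ are bounded, and so is $F_*$ on $|x|\le L$. Also, $f$ is constant along characteristics. Hence $Q+N\le C$ on $I$.

It therefore suffices to prove the Theorem for $\varepsilon$ below a threshold depending only on $a,T,L,A$. In particular, we assume $\varepsilon L\le\frac12$.

## 3. The polynomial past

In the Cauchy problem, the field near the origin at time $t$ depends on the data at distance about $ct$. A near-zone estimate says nothing at that distance. The exact identity (ii) below removes this difficulty.

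**Lemma 1.** *There is a smooth solution $\tilde F$ of (2) on $I\times\mathbb R^3$, with sources $(\rho_*,j_*)$, such that:*

*(i) $|\tilde F-F_*|\le C\varepsilon^4$ for $t\in I$ and $|x|\le L$;*

*(ii) $\kappa:=\tilde F(a,x)-F_*(a,x)$ is independent of $x\in\mathbb R^3$;*

*(iii) $\tilde F=\mathcal F_{4L}(\rho_*,j_*)$ for $t\ge a+4L\varepsilon$ and $|x|\le L$.*

*Proof.* **Construction.** Continue $\rho_0,j_0,\rho_2,j_2$ to $t<a$ by their Taylor polynomials in $t$ at $t=a$, of degrees $3,2,1,0$ respectively. The continued functions are locally Lipschitz and supported in $|x|\le L$.

Both continuity equations persist. Indeed, the derivative of the degree-$n$ Taylor polynomial of $\rho_k$ is the degree-$(n-1)$ Taylor polynomial of $\rho_k'=-\nabla\cdot j_k$. Moreover, as weak derivatives,
$$\partial_t^4\rho_0,\quad\partial_t^3j_0,\quad\partial_t^2\rho_2,\quad\partial_tj_2\qquad\text{are bounded by $C$ and vanish for }t<a.\tag{6}$$

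Let $\tilde F=(\tilde E,\tilde B)=\mathcal F_\infty(\rho_*,j_*)$. Write this integral in polar coordinates and split it at $r=c(t-a)$. Each piece has a smooth integrand, so $\tilde F$ is smooth on $I\times\mathbb R^3$. It solves (2) because the continuity equation holds. Property (iii) follows from the support of the sources.

**Expansion.** The chain rule gives
$$[\nabla_xg]=\nabla_z[g]+\varepsilon\omega[g'].\tag{7}$$
Put $s=\varepsilon r$. Using (7) and integrating by parts, we get
$$\tilde E=-\int\frac{\omega}{r^2}\big([\rho_*]+s[\rho_*']\big)\,dz-\varepsilon^2\int\frac{[j_*']}{r}\,dz,\qquad \tilde B=\varepsilon\int\frac{\omega}{r^2}\times\big([j_*]+s[j_*']\big)\,dz.$$
Taylor's formula at time $t$ gives
$$\begin{aligned}
[\rho_0]+s[\rho_0']&=\rho_0-\tfrac12s^2\rho_0''+\tfrac13s^3\rho_0'''+O(s^4),&\qquad [\rho_2]+s[\rho_2']&=\rho_2+O(s^2),\\
[j_0]+s[j_0']&=j_0-\tfrac12s^2j_0''+O(s^3),& [j_2]+s[j_2']&=j_2+O(s),\\
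[j_0']&=j_0'-sj_0''+O(s^2),& [j_2']&=O(1).
\end{aligned}$$
Each remainder is controlled by one of the derivatives in (6), at times before $t$. So the remainders vanish for $|x+z|>L$, and they vanish identically when $t=a$. Substitution gives
$$\tilde F=\Big(E_0+\varepsilon^2E_2+\varepsilon^3\int\big(j_0''-\tfrac13z\rho_0'''\big)\,dz,\ \ \varepsilon B_1+\varepsilon^3B_3\Big)+\mathcal R,\tag{8}$$
where
$$\mathcal R(a,\cdot)\equiv0,\qquad |\mathcal R(t,x)|\le C\varepsilon^4\int_{|x+z|\le L}(r^{-1}+r^2)\,dz.$$

**The radiation term.** By the continuity equation, $\int z\rho_0'''\,dz=\int j_0''\,dz$. So the integral in (8) equals $\frac23\frac{d^2}{dt^2}\int j_0\,dx$.

Let $\mu=\int(\rho_0^++\rho_0^-)\,dx$, which is constant in time. The kernel of $\mathcal C$ is odd, so $\int g\,\mathcal Ch\,dx=-\int h\,\mathcal Cg\,dx$. Multiplying (3) by $p$ and integrating therefore gives
$$\frac d{dt}\int j_0\,dx=\int\big(E_0+\tfrac23\varepsilon^3D\big)(\rho_0^++\rho_0^-)\,dx=2\int\rho_0^-\,\mathcal C\rho_0^+\,dx+\tfrac23\varepsilon^3\mu D.$$
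By the same antisymmetry and the continuity equations,
$$\frac d{dt}\,2\int\rho_0^-\,\mathcal C\rho_0^+\,dx=2\int\big(\partial_t\rho_0^-\,\mathcal C\rho_0^+-\partial_t\rho_0^+\,\mathcal C\rho_0^-\big)\,dx=D.$$
Thus (8) reads
$$\tilde F-F_*=\big(\tfrac49\varepsilon^6\mu D'(t),\ 0\big)+\mathcal R.$$
This proves (i) and (ii). ∎

## 4. Estimates for the difference

On $\Omega_L$ we have
$$v=p-\tfrac12\varepsilon^2|p|^2p+O(\varepsilon^4),\qquad K_{F_*}=E_0+\varepsilon^2(E_2+p\times B_1)+\tfrac23\varepsilon^3D+O(\varepsilon^4).$$
Adding (3) and $\varepsilon^2$ times (4) therefore shows that
$$h^\pm:=\mathcal Sf_*^\pm\pm K_{F_*}\cdot\nabla_pf_*^\pm=O(\varepsilon^4).$$
Subtracting this from (1) gives
$$\mathcal Sq^\pm\pm K_F\cdot\nabla_pq^\pm=\mp K_{F-F_*}\cdot\nabla_pf_*^\pm-h^\pm.\tag{9}$$
The right side is supported in $\Omega_L$ and bounded by $C(N+\varepsilon^4)$. Integrating along the characteristics of (1), forwards or backwards from time $0$, we get
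$$Q(t)\le C\varepsilon^4+C\,\Big|\int_0^tN(\sigma)\,d\sigma\Big|\qquad(t\in I).\tag{10}$$

Equation (9) can also be written as
$$\mathcal Sq^\pm=\nabla_p\cdot G^\pm-h^\pm,\qquad G^\pm=\mp\big(K_Fq^\pm+K_{F-F_*}f_*^\pm\big),\qquad |G^\pm|\le C(Q+N).\tag{11}$$
Finally, the differences of the sources are
$$\rho-\rho_*=\langle q\rangle,\qquad j-j_*=\langle vq\rangle+J,\qquad \|J\|_{C^1}\le C\varepsilon^4,\tag{12}$$
where $J=\big\langle(v-p+\tfrac12\varepsilon^2|p|^2p)f_0+\varepsilon^2(v-p)f_2\big\rangle$.

**Lemma 2.** *If $0\le\ell\le4L$ and $[t-\varepsilon\ell,t]\subset I$, then for all $x$,*
$$|\mathcal F_\ell(\rho-\rho_*,\,j-j_*)(t,x)|\le C\varepsilon^4+C\sup_{[t-\varepsilon\ell,\,t]}(Q+\varepsilon N).$$

*Proof.* By (12), $J$ contributes $O(\varepsilon^4)$. Each component of the rest is a finite signed sum of terms
$$\int_{r\le\ell}\int_{|p|\le L}\frac mr\,[\partial q^\pm]\,dp\,dz,\qquad m\in\{1,\varepsilon v_1,\varepsilon v_2,\varepsilon v_3\},\quad \partial\in\{\varepsilon\partial_t,\partial_{x_1},\partial_{x_2},\partial_{x_3}\}.\tag{13}$$
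We drop the index $\pm$. By (7),
$$[\mathcal Sq]=(1+\varepsilon v\cdot\omega)[q']+v\cdot\nabla_z[q].$$
Hence
$$[\varepsilon\partial_tq]=\varepsilon\,\frac{[\mathcal Sq]-v\cdot\nabla_z[q]}{1+\varepsilon v\cdot\omega},\qquad [\nabla_xq]=\nabla_z[q]+\omega\,[\varepsilon\partial_tq].\tag{14}$$
For $|p|\le L$, the denominator is at least $\frac12$. So the integrand in (13) has the form
$$\varepsilon\alpha\,[\mathcal Sq]+\beta\cdot\nabla_z[q].$$
Here $\alpha(z,p)$ and $\beta(z,p)$ are smooth for $z\ne0$ and homogeneous of degree $-1$ in $z$, with
$$|\alpha|+|\nabla_p\alpha|+|\beta|\le Cr^{-1},\qquad |\nabla_z\beta|\le Cr^{-2}.$$

In the first term, insert (11) and integrate by parts in $p$. The result is bounded by $C\varepsilon\sup(Q+N+\varepsilon^4)$.

In the second term, integrate by parts in $z$ over $\eta\le r\le\ell$. The volume integral and the outer sphere contribute at most $C\ell\sup Q$. The inner sphere contributes at most $C\eta\sup Q$, which tends to $0$ with $\eta$.

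All these suprema are over $[t-\varepsilon\ell,t]$, so the lemma follows. ∎

## 5. Proof of the Theorem

Put $\tau=4L\varepsilon$.

**Step 1: the field inequality.** We claim that
$$N(t)\le C\varepsilon^4+C\sup_{[t-\tau,\,t]\cap I}(Q+\varepsilon N)\tag{15}$$
for $t\in[0,T]$ in case (C), and for $t\in[a+\tau,T]$ in case (R). Let $|x|\le L$. By Lemma 1(i), it suffices to bound $(F-\tilde F)(t,x)$.

In case (R), formula (5) and Lemma 1(iii) give $F-\tilde F=\mathcal F_{4L}(\rho-\rho_*,j-j_*)$. Lemma 2 then yields (15).

In case (C), put $w=F-\tilde F+\kappa$. By Lemma 1, $\kappa$ is a constant of size $O(\varepsilon^4)$. So $w$ solves (2) with sources $(\rho-\rho_*,j-j_*)$, and $w(0)=F(0)-F_*(0)$. Kirchhoff's formula gives
$$w(t,x)=\frac1{4\pi}\int_{|\omega|=1}\big\{w+ct\,(\omega\cdot\nabla w+\varepsilon w')\big\}(0,x+ct\omega)\,d\omega+\mathcal F_{ct}(\rho-\rho_*,j-j_*)(t,x).$$
This formula holds although $w$ is only $C^1$. After mollification in $x$, equations (2) make $w$ a $C^2$ function, and the formula passes to the limit.

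By (C), (H2), (2) and (12), the initial values of $w$, $\nabla w$ and $\varepsilon w'$ are $O(\varepsilon^4)$ and supported in the ball of radius $L$. The spherical integral thus vanishes for $ct>2L$ and is $O(\varepsilon^4)$ otherwise.

The sources are supported in the same ball. So in the last term we may replace $ct$ by $\min(ct,4L)$, and Lemma 2 again yields (15).

**Step 2: the initial layer in case (R).** Take $\varepsilon$ so small that $5\tau\le|a|$. For $1\le k\le5$, put
$$n_k=\sup_{[-k\tau,\,0]}N.$$
By (10), $Q\le C\varepsilon^4+C\varepsilon n_k$ on $[-k\tau,0]$. Hence (15) gives
$$n_k\le C\varepsilon^4+C\varepsilon\,n_{k+1}\qquad(1\le k\le4).$$
Since $n_5\le C$, four applications give $n_1\le C\varepsilon^4$. Thus $Q+N\le C\varepsilon^4$ on $[-\tau,0]$.

**Step 3: conclusion.** Let $n(t)=\sup_{[0,t]}N$. In case (C), no negative times occur in (15). In case (R), for $t\ge0$, they contribute $O(\varepsilon^4)$ by Step 2. In both cases, (10) and (15) give
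$$n(t)\le C\varepsilon^4+C\int_0^tn(\sigma)\,d\sigma+C\varepsilon\,n(t)\qquad(0\le t\le T).$$
For small $\varepsilon$, the last term is absorbed into the left side. Gronwall's inequality gives $n(T)\le C\varepsilon^4$. Then (10) gives $Q\le C\varepsilon^4$ on $[0,T]$. ∎

## Appendix. Existence of the approximation

This is the standard iteration for Vlasov–Poisson systems. For positive times, part (a) is also proved in [2].

**Proposition.** *Let $f_0(0)$ and $f_2(0)$ be smooth and supported in $\Omega_{r_0}$, with $C^4$ norms at most $S_0$. Let $0<\varepsilon\le1$.*

*(a) There is $\delta=\delta(r_0,S_0)>0$ such that (3) has a unique smooth compactly supported solution on $[-\delta,\delta]$. It is supported in $\Omega_{r_0+1}$, and $\|f_0\|_{C^4}\le C(r_0,S_0)$.*

*(b) Let $f_0$ be a smooth compactly supported solution of (3) on a compact interval $I\ni0$. Then (4) has a unique smooth compactly supported solution on $I$. Its support and $C^2$ norm are bounded in terms of $r_0$, $S_0$, $I$, and the support and $C^4$ norm of $f_0$.*

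*Proof.* Let $\|\cdot\|_k$ be the $C^k$ norm in $(x,p)$ at a fixed time. Suppose that
$$\partial_tg+p\cdot\nabla_xg\pm K(t,x)\cdot\nabla_pg=b.$$
Differentiating and integrating along characteristics gives
$$\|g(t)\|_k\le\|g(0)\|_k+C_k\Big|\int_0^t\Big(\|b\|_k+\|g\|_k+\sum_{i=1}^k\|K\|_i\,\|g\|_{k+1-i}\Big)d\sigma\Big|.\tag{16}$$

(a) Let $K(g)$ be the force $E_0+\frac23\varepsilon^3D$ computed from a pair $g$. By Plancherel's theorem, $\nabla\mathcal C$ is bounded on $L^2$. So $D$ is a bounded quadratic map on the space of bounded pairs supported in $\Omega_{r_0+1}$. For such pairs $g,\bar g$ bounded by $S_0$, it follows that
$$\|K(g)\|_k\le C_k\|g\|_k,\qquad \|K(g)-K(\bar g)\|_0\le C\|g-\bar g\|_0.$$

Set $g_0(t)=f_0(0)$. Let $g_{n+1}$ solve the linear equation with $K=K(g_n)$, $b=0$ and data $f_0(0)$. For small $\delta(r_0,S_0)$, induction on $n$ shows that on $[-\delta,\delta]$
$$\|g_n\|_0\le S_0,\qquad \operatorname{supp}g_n\subset\Omega_{r_0+1},\qquad \|g_n\|_1\le2S_0.$$
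The support bound holds because the forces are uniformly bounded. The last bound follows from (16) and Gronwall's inequality.

For $k\ge2$, inequality (16) is linear in the norms of order $k$. Apply Gronwall's inequality to $\max_{m\le n}\|g_m\|_k$ and use induction on $k$. This bounds $\|g_n\|_k$ independently of $n$ and $\varepsilon$. For $k\le4$, the bound depends only on $r_0$ and $S_0$.

Subtracting consecutive equations gives
$$\|(g_{n+1}-g_n)(t)\|_0\le C\,\Big|\int_0^t\|g_n-g_{n-1}\|_0\,d\sigma\Big|.$$
So $g_n$ converges uniformly, and by interpolation in every $\|\cdot\|_k$. The limit solves (3), and the same difference estimate gives uniqueness. Equation (3) expresses each time derivative at the cost of one derivative in $(x,p)$. This gives smoothness and the $C^4$ bound in all variables.

(b) The right side of (4) has the form
$$b_0^\pm\mp\mathcal C\langle f_2\rangle\cdot\nabla_pf_0^\pm.$$
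Here $b_0$ is determined by $f_0$ and involves at most two of its derivatives. So its $C^2$ norm is controlled by the support and $C^4$ norm of $f_0$.

Iterate as before, inserting the previous iterate for $f_2$ on the right. This right side is supported in the support of $f_0$, and $E_0$ is bounded. Hence all iterates are supported in one fixed ball. By (16) and Gronwall's inequality,
$$\|(g_{n+1}-g_n)(t)\|_k\le C_k\Big|\int_0^t\|g_n-g_{n-1}\|_k\,d\sigma\Big|.$$
The iterates therefore converge in every $\|\cdot\|_k$ on all of $I$. For $k\le2$, the constants and the norm of the first iterate depend only on the stated quantities. Uniqueness and the bounds on time derivatives follow as in (a). ∎

## References

1. S. Bauer, *Post-Newtonian dynamics at order 1.5 in the Vlasov–Maxwell system*, arXiv:math-ph/0602031 (2006).
2. S. Bauer, *A non-relativistic model of plasma physics containing a radiation reaction term*, Kinet. Relat. Models 11 (2018); arXiv:1604.05869.
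3. S. Bauer and M. Kunze, *The Darwin approximation of the relativistic Vlasov–Maxwell system*, Ann. Henri Poincaré 6 (2005); arXiv:math-ph/0401012.
4. F. Bouchut, F. Golse and C. Pallard, *Classical solutions and the Glassey–Strauss theorem for the 3D Vlasov–Maxwell system*, Arch. Ration. Mech. Anal. 170 (2003); arXiv:math/0301175.
5. S. Calogero, *Global small solutions of the Vlasov–Maxwell system in the absence of incoming radiation*, Indiana Univ. Math. J. 53 (2004); arXiv:math-ph/0211013.
6. R. Glassey and W. Strauss, *Singularity formation in a collisionless plasma could occur only at high velocities*, Arch. Rational Mech. Anal. 92 (1986), 59–90.
7. D. Han-Kwan, T. T. Nguyen and F. Rousset, *Long time estimates for the Vlasov–Maxwell system in the non-relativistic limit*, Comm. Math. Phys. 363 (2018); arXiv:1710.03335.
8. M. Kunze and A. D. Rendall, *The Vlasov–Poisson system with radiation damping*, Ann. Henri Poincaré 2 (2001); arXiv:math-ph/0012041.
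9. M. Kunze and H. Spohn, *Post-Coulombian dynamics at order $c^{-3}$*, J. Nonlinear Sci. 11 (2001), 321–396.
10. L. D. Landau and E. M. Lifshitz, *The Classical Theory of Fields*, 4th ed., Pergamon, 1975.
11. J. Schaeffer, *The classical limit of the relativistic Vlasov–Maxwell system*, Comm. Math. Phys. 104 (1986), 403–421.
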